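\documentclass[11pt]{article}

\title{Order dimension beyond rank via half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\ph}{\varphi}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of Poliakova's theorem that the weak orders of types \(H_4\) and \(E_6\) have order dimension at least \(5\) and \(7\). Describing inversion sets by linear inequalities removes the need to compute them from long reduced words. The remaining arithmetic fits in two small tables.
\end{abstract}

\section*{Introduction}

We give a short proof of the inequalities \(\dim W(H_4)\geq5\) and \(\dim W(E_6)\geq7\), which are due to Poliakova \cite{Poliakova}. Here \(W(X)\) is the weak order of type \(X\), that is, the poset of regions of the corresponding Coxeter arrangement. The dimension of a finite poset is the least number of linear extensions needed to obtain it as their intersection \cite{DushnikMiller}.

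Reading showed that the dimension of a weak order is at least its rank, with equality in the classical types \cite{Reading2003}. He asked whether equality holds for all simplicial arrangements \cite[Problem~9.3]{Reading2016}, and Segovia posed a related question for polytopes \cite[Question~5.5]{Segovia}. The two inequalities show that it does not. As reported in \cite{Poliakova}, Segovia found an obstruction in type \(H_4\) independently.

The proof in \cite{Poliakova} specifies, in each type, fifteen pairs of group elements by reduced words, and shows that a graph on these pairs needs too many colors. The coloring step is brief. Nearly all the work lies in establishing the graph: one must compute thirty inversion sets in each type, root by root, and intersect them. In type \(H_4\) the words have up to \(38\) letters, and more than \(250\) in total. That computation is left to the reader there.

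Our proof does without it. We use the fact that any half-space cuts an inversion set out of the positive roots, and we compare half-spaces directly. In type \(H_4\) the main point is a choice of coordinates, modeled on the usual ones in types \(A\) and \(B\), in which each positive root is either a difference \(e_j-e_i\) or a nonnegative vector. Disjointness of two large inversion sets can then be read from two integer vectors of length four. In type \(E_6\), four paths in the Dynkin diagram and one pair of half-spaces suffice. No lengths, opposition maps or incomparability checks are needed.

The coloring obstructions themselves come from \cite{Poliakova}, where they were found by machine search. In type \(H_4\) we realize the same graph with the same witness roots, and in type \(E_6\) we keep one of the two pentagons used there. What is new is the proof that these obstructions occur in the weak order. We assume no statement or computation from \cite{Poliakova}.

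\section{Preliminaries}
\subsection{Weak order and half-spaces}

Let \(W\) be a finite Coxeter group with simple reflections \(s_1,\ldots,s_n\), simple roots \(\alpha_1,\ldots,\alpha_n\), positive roots \(\Phi^+\) and fundamental region \(B\). We denote the coefficient of \(\alpha_i\) in a root by \(c_i\). The inversion set \(\Inv(w)\) consists of the positive roots whose hyperplanes separate \(wB\) from \(B\). If \(w=s_{k_1}\cdots s_{k_m}\) is reduced, these are the roots \(s_{k_1}\cdots s_{k_{r-1}}(\alpha_{k_r})\) for \(1\leq r\leq m\). We identify the weak order with the family of inversion sets, ordered by inclusion \cite[Chapters~3 and~4]{BjornerBrenti}.

If \(V\) is an inversion set, then so is \(V^c=\Phi^+\setminus V\), which belongs to the opposite region. Moreover, for every linear functional \(f\), the set
\[
 I(f)=\{\beta\in\Phi^+:f(\beta)>0\}
\]
is an inversion set. To see this, write \(f=-\langle y,\cdot\rangle\) and take \(b\) in the interior of \(B\). For small \(\varepsilon>0\), the point \(y+\varepsilon b\) lies on no hyperplane, and the positive roots having negative inner product with it are those in \(I(f)\).

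\subsection{Pairs and list coloring}

By a \emph{pair} we mean an ordered pair \((U,V)\) of inversion sets with \(U\cap V\neq\varnothing\). Its \emph{list} is \(\{i:\alpha_i\in U\cup V\}\). Two pairs \((U,V)\) and \((U',V')\) \emph{conflict} if
\[
 U\cap V'=U'\cap V=\varnothing.
\]
The following lemma combines the standard argument on alternating \(2\)-cycles \cite{FelsnerTrotter} with the atoms and coatoms used in \cite[Proposition~3.1]{Reading2003}.

\begin{lemma}
\label{lem:color}
If the weak order on \(W\) has dimension at most \(n\), then every pair can be given a color from its list so that conflicting pairs have different colors.
\end{lemma}

\begin{proof}
Let the weak order be the intersection of linear orders \(<_1,\ldots,<_n\). A pair \((U,V)\) has \(U\not\subseteq V^c\), so we can color it by an index \(i\) with \(V^c<_iU\). Two conflicting pairs of color \(i\) would give
\[
 V^c<_iU\subseteq (V')^c<_iU'\subseteq V^c,
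\]
which is impossible. The \(n\) pairs \((\{\alpha_i\},\{\alpha_i\})\) conflict with each other, so after renumbering the orders, the \(i\)th of them has color \(i\). It conflicts with every pair whose list omits \(i\).
\end{proof}

\section{The \(H_4\) lower bound}

\begin{theorem}
The weak order of type \(H_4\) has dimension at least \(5\).
\end{theorem}

\begin{proof}
Let \(\ph\) be the golden ratio, so that \(\ph^2=\ph+1\) and \(8/5<\ph<5/3\). Number the Coxeter diagram along its path, with the label \(5\) between nodes \(1\) and \(2\).

\medskip\noindent\emph{Coordinates.}
The reflection \(s_i\) changes only \(c_i\), and for \(i=1,2,3,4\) the new values are \(\ph c_2-c_1\), \(\ph c_1+c_3-c_2\), \(c_2+c_4-c_3\) and \(c_3-c_4\). We pass to the coordinates
\[
 x=(\ph c_1-c_2,\ c_2-c_3,\ c_3-c_4,\ c_4).
\]
Then \(\alpha_1=\ph e_1\), and \(\alpha_i=e_i-e_{i-1}\) for \(i>1\). The reflections \(s_2,s_3,s_4\) swap adjacent coordinates, while \(s_1\) replaces \(x_1\) by \((x_2+x_3+x_4)/\ph-x_1\). Starting from \(\alpha_1\) and repeatedly applying this replacement to a smallest coordinate, we obtain, up to order,
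\begin{gather*}
 (\ph,0,0,0),\quad(\ph,1,0,0),\quad(\ph,\ph,1,0),\quad(\ph^2,\ph,\ph,1),\\
 (\ph^2,\ph^2,\ph,\ph),\quad(\ph^2,\ph^2,\ph^2,\ph),\quad(2\ph,\ph^2,\ph^2,\ph^2).
\end{gather*}
Their permutations are \(4+12+12+12+6+4+4=54\) roots, all positive because \(\sum x_i=\ph c_1\). With the six \emph{differences} \(e_j-e_i\), \(i<j\), they exhaust the \(60\) positive roots of \(H_4\) \cite[Appendix~A1]{BjornerBrenti}. Note that in a nonnegative root the ratio of two nonzero coordinates is less than \(3\), and is at most \(\ph\) if some coordinate vanishes.

We regard \(u\in\mathbb R^4\) as the functional \(u\cdot x=\sum u_ix_i\), and call \(ij\) a \emph{rise} of \(u\) if \(i<j\) and \(u_i<u_j\). The rises record which differences lie in \(I(u)\). Since all other positive roots are nonnegative,
\begin{equation}
 I(u)\cap I(v)=\varnothing
 \quad\text{if \(u+v\leq0\) coordinatewise and \(u,v\) have no common rise.}
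 \label{eq:disjoint}
\end{equation}
Lists are also easy to read: \(\alpha_i\in I(u)\) exactly when \(u_i>u_{i-1}\), where \(u_0=0\).

\medskip\noindent\emph{Two pairs to branch on.}
Consider the roots \(\gamma=(1,\ph,0,0)\) and \(\delta=(\ph,\ph,0,1)\). They show, respectively, that
\[
 P=\bigl(I(-1,1,-3,-3),\ I(1,0,-3,-3)\bigr),\qquad
 Q=\bigl(I(1,1,-3,-3),\ I(0,0,-3,1)\bigr)
\]
are pairs. Their lists are \(\{1,2\}\) and \(\{1,4\}\).

By the bound on ratios, the two sets in \(P\) are \(\{\alpha_2,(0,\ph,0,0),\gamma\}\) and \(\{\alpha_1,(\ph,1,0,0),\gamma\}\). In each, the middle root is a positive multiple of the sum of the other two. Hence a pair \((I(u),I(v))\) conflicts with \(P\) if
\begin{equation}
 u_1\leq0,\qquad u\cdot\gamma\leq0,\qquad v_2\leq v_1,\qquad v\cdot\gamma\leq0.
 \label{eq:P}
\end{equation}
Likewise, the roots in the first set of \(Q\) are nonnegative, and all but \(\delta\) have \(x_4=0\). The second set consists of the differences \(e_4-e_i\) and the nonnegative roots with \(x_3=0<x_4\); the latter satisfy \(x_1,x_2\leq\ph x_4\). Writing \(t^+=\max(t,0)\), we see that \((I(u),I(v))\) conflicts with \(Q\) if
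\begin{equation}
 u_4=\min_i u_i,\qquad \ph(u_1^++u_2^+)+u_4\leq0,\qquad
 v_1,v_2,v_3\leq0,\qquad v\cdot\delta\leq0.
 \label{eq:Q}
\end{equation}

\medskip\noindent\emph{Three chains.}
Row \(k\) of Table~\ref{tab:pairs} gives two functionals that are positive on a common root \(\beta\). It therefore defines a pair \(p_k=(I(u^k),I(v^k))\). By \eqref{eq:disjoint}, consecutive pairs within each of the three blocks conflict; Table~\ref{tab:sums} shows all the sums and rises involved.

\begin{table}[ht]
\centering
\small
\begin{tabular}{rllllll}
\hline
\(k\) & \(u^k\) & \(v^k\) & \(\beta\) & \(u^k\cdot\beta\) & \(v^k\cdot\beta\) & list\\
\hline
1 & \((0,-5,-5,3)\)  & \((4,-4,-4,-4)\)   & \((\ph,0,0,1)\)           & \(3\)      & \(4\ph-4\)   & \(1,4\)\\
2 & \((-6,-6,-6,4)\) & \((0,5,-3,-3)\)    & \((0,1,0,\ph)\)           & \(4\ph-6\) & \(5-3\ph\)   & \(2,4\)\\
3 & \((-3,-5,3,3)\)  & \((0,6,-1,-4)\)    & \((1,\ph,\ph^2,\ph)\)     & \(\ph\)    & \(\ph-1\)    & \(2,3\)\\
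4 & \((0,-6,1,-6)\)  & \((3,-3,-3,-3)\)   & \((\ph,0,1,0)\)           & \(1\)      & \(3\ph-3\)   & \(1,3\)\\
\hline
5 & \((-6,3,1,-6)\)  & \((-2,-2,-1,-2)\)  & \((-1,0,1,0)\)            & \(7\)      & \(1\)        & \(2,3\)\\
6 & \((1,1,1,-4)\)   & \((0,-4,-1,6)\)    & \((\ph^2,\ph,\ph^2,\ph)\) & \(2-\ph\)  & \(\ph-1\)    & \(1,3,4\)\\
7 & \((-6,3,1,-6)\)  & \((-1,-1,-1,4)\)   & \((0,\ph,\ph,1)\)         & \(4\ph-6\) & \(4-2\ph\)   & \(2,4\)\\
\hline
8 & \((0,0,16,-15)\) & \((0,-4,-4,5)\)    & \((1,0,\ph,\ph)\)         & \(\ph\)    & \(\ph\)      & \(3,4\)\\
9 & \((-5,3,4,-5)\)  & \((-5,-5,-16,15)\) & \((0,\ph,1,\ph)\)         & \(4-2\ph\) & \(10\ph-16\) & \(2,3,4\)\\
\hline
\end{tabular}
\caption{Three chains of pairs.}
\label{tab:pairs}
\end{table}

\begin{table}[ht]
\centering
\small
\begin{tabular}{rll@{\qquad}ll}
\hline
\(k\) & \(u^k+v^{k+1}\) & rises & \(u^{k+1}+v^k\) & rises\\
\hline
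1 & \((0,0,-8,0)\)  & \({*}4\mid12\)                 & \((-2,-10,-10,0)\) & \({*}4\mid\varnothing\)\\
2 & \((-6,0,-7,0)\) & \({*}4\mid12\)                 & \((-3,0,0,0)\)     & \(13,14,23,24\mid12\)\\
3 & \((0,-8,0,0)\)  & \(13,14,23,24\mid\varnothing\) & \((0,0,0,-10)\)    & \(13,23\mid12\)\\
5 & \((-6,-1,0,0)\) & \(12,13\mid23,{*}4\)           & \((-1,-1,0,-6)\)   & \(\varnothing\mid13,23\)\\
6 & \((0,0,0,0)\)   & \(\varnothing\mid{*}4\)        & \((-6,-1,0,0)\)    & \(12,13\mid23,{*}4\)\\
8 & \((-5,-5,0,0)\) & \(13,23\mid{*}4\)              & \((-5,-1,0,0)\)    & \(12,13,23\mid{*}4\)\\
\hline
\end{tabular}
\caption{A bar separates the rises of the two summands, and \({*}4\) stands for \(14,24,34\).}
\label{tab:sums}
\end{table}

Rows \(1,4,5,7,9\) satisfy \eqref{eq:P}: the only products with \(\gamma\) that have a positive term are \(4-4\ph\), \(3-3\ph\), \(3\ph-6\) and \(3\ph-5\). Rows \(6,8,9\) satisfy \eqref{eq:Q}: its second expression equals \(2\ph-4\), \(-15\), \(3\ph-5\), and \(v\cdot\delta\) equals \(6-4\ph\), \(5-4\ph\), \(15-10\ph\). Thus \(P\) conflicts with \(p_1,p_4,p_5,p_7,p_9\), and \(Q\) conflicts with \(p_6,p_8,p_9\).

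\medskip\noindent\emph{Coloring.}
If the dimension were at most \(4\), we could color the pairs as in Lemma~\ref{lem:color}. Each chain rules out one case.
\begin{itemize}
\item If \(P\) has color \(1\), then \(p_1,p_2,p_3\) have colors \(4,2,3\), and no color is left for \(p_4\).
\item If \(P,Q\) have colors \(2,1\), then \(p_5,p_6\) have colors \(3,4\), and no color is left for \(p_7\).
\item If \(P,Q\) have colors \(2,4\), then \(p_8\) has color \(3\), and no color is left for \(p_9\).\qedhere
\end{itemize}
\end{proof}

\section{The \(E_6\) lower bound}

\begin{theorem}
The weak order of type \(E_6\) has dimension at least \(7\).
\end{theorem}

\begin{proof}
The Dynkin diagram is the path \(1,3,4,5,6\) with the node \(2\) attached to \(4\). For distinct nodes \(i,j\), let \(i=k_1,\ldots,k_m=j\) be the path between them, and put
\[
 J_{ij}=\Inv(s_{k_1}\cdots s_{k_m})=\{\alpha_{k_1}+\cdots+\alpha_{k_r}:1\leq r\leq m\}.
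\]
Both \(J_{ij}\) and \(J_{ji}\) contain the sum over the whole path, so \(p_{ij}=(J_{ij},J_{ji})\) is a pair. Its list is \(\{i,j\}\).

Every root in \(J_{ki}\) involves \(\alpha_k\), so \(J_{ij}\cap J_{ki}=\varnothing\) whenever \(k\) is off the path from \(i\) to \(j\). Hence, if neither of the paths from \(i\) to \(j\) and from \(i\) to \(k\) contains the other, then \(p_{ij}\) conflicts with \(p_{ik}\), and \(p_{ji}\) conflicts with \(p_{ki}\). In particular, consecutive terms of
\[
 p_{61},\quad p_{21},\quad p_{26},\quad p_{36}
\]
conflict. We close this chain into a pentagon using
\[
 U=\{\beta\in\Phi^+:c_6=0,\ c_3>c_1\},\qquad
 V=\{\beta\in\Phi^+:c_6=0,\ c_1>0\}.
\]
These are the inversion sets \(I(c_3-c_1-Mc_6)\) and \(I(c_1-Mc_6)\) for large \(M\). Both contain the root
\[
 s_3s_4(\alpha_1+\cdots+\alpha_5)=\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5,
\]
so \(q=(U,V)\) is a pair, with list \(\{1,3\}\). Roots in \(J_{61}\) and \(J_{63}\) have \(c_6=1\), roots in \(J_{16}\) have \(c_1\geq c_3\), and roots in \(J_{36}\) have \(c_1=0\). Thus \(U\) misses \(J_{16}\) and \(J_{63}\), while \(V\) misses \(J_{61}\) and \(J_{36}\). In other words, \(q\) conflicts with \(p_{61}\) and \(p_{36}\).

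Assume that the dimension is at most \(6\), and let \(\kappa\) be a coloring as in Lemma~\ref{lem:color}. Let \(\sigma\) be the diagram symmetry \(1\leftrightarrow6\), \(3\leftrightarrow5\). Then \((X,Y)\mapsto\sigma\bigl(\kappa(\sigma Y,\sigma X)\bigr)\) is another such coloring, and it gives \(p_{61}\) the other color in its list. We may therefore assume that \(p_{61}\) has color \(1\). Then \(p_{21},p_{26},p_{36}\) have colors \(2,6,3\), and no color is left for \(q\).
\end{proof}

\end{document}
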